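\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Err}{\mathcal{E}_\eps}
\newcommand{\sign}{\mathop{\rm sign}}
\newcommand{\fine}{\hfill$\Box$}

\title{Strong convergence and sharp rates for the\\
Cahn--Hilliard approximation\\ of nonlinear diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The approximation of $\partial_t u-\Delta\beta(u)\ni g$ by Cahn--Hilliard systems with a small gradient coefficient $\eps$ is studied for a maximal monotone graph $\beta$ and a prescribed boundary flux. If $\beta$ is coercive or the flux vanishes, the solutions converge strongly in $L^2$, uniformly in time, with no strict monotonicity of $\beta$. The nonmonotone part of the nonlinearity has to be of size $O(\eps^{1/2})$, and this threshold is exact. The error bounds $O(\eps^{1/3})$ and $O(\eps^{1/2})$ of Colli and Fukao are both improved to $o(\eps^{1/2})$, and to $O(\eps^{2/3})$ for zero flux and bounded $BV$ data. For an arbitrary graph and an arbitrary square integrable flux, the squared error is $O(\eps^{1/4})$ and the limit may obey a dynamic boundary condition. These three rates are optimal.

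\vspace{2mm}
\noindent\textbf{Key words:}~~Cahn--Hilliard system, Stefan problem, strong convergence, optimal error estimate, dynamic boundary condition.

\vspace{2mm}
\noindent\textbf{AMS (MOS) subject classification:} 35K65, 35K35, 35B25, 47H05, 80A22.
\end{abstract}

\section{Introduction}

This paper deals with the problem (P),
\begin{gather}
\partial_t u-\Delta\xi=g,\quad \xi\in\beta(u)\quad\text{in }Q:=\Omega\times(0,T),\label{P1}\\
\partial_\nu\xi=h\quad\text{on }\Sigma:=\Gamma\times(0,T),\qquad u(0)=u_0\quad\text{in }\Omega,\label{P2}
\end{gather}
and with its approximation, as $\eps\searrow0$, by the Cahn--Hilliard system (P)$_\eps$,
\begin{gather}
\partial_t u_\eps-\Delta\mu_\eps=0\quad\text{in }Q,\\
\mu_\eps=-\eps\Delta u_\eps+\xi_\eps+\pi_\eps(u_\eps)-f,\quad\xi_\eps\in\beta(u_\eps)\quad\text{in }Q,\label{CH2}\\
\partial_\nu\mu_\eps=\partial_\nu u_\eps=0\quad\text{on }\Sigma,\qquad u_\eps(0)=u_{0\eps}\quad\text{in }\Omega.
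\end{gather}
Here $\Omega\subset\R^d$, $d\in\{2,3\}$, is a smooth bounded domain with boundary $\Gamma$ and outer normal $\nu$. The graph $\beta$ is maximal monotone, $\pi_\eps$ is a Lipschitz function of size $\sigma_\eps\to0$, and $f$ solves $-\Delta f=g$, $\partial_\nu f=h$. The Stefan, Hele-Shaw, porous medium and fast diffusion equations all have the form \eqref{P1}.

After the work of Fukao \cite{Fuk16} on the Stefan problem, Colli and Fukao \cite[Theorem~2.3]{CF16} proved that $u_\eps\to u$ strongly in $C([0,T];H^1(\Omega)^*)$ and weakly star in $L^\infty(0,T;L^2(\Omega))$. They assume either that $\beta$ is coercive, in the sense that its primitive grows at least quadratically, or that $h=0$ and $\sigma_\eps=O(\eps^{1/2})$. For $\sigma_\eps=O(\eps^{1/2})$ they also bound
\begin{equation}\label{err}
\Err:=\|u_\eps-u\|^2_{C([0,T];H^1(\Omega)^*)}+\int_Q(\xi_\eps-\xi)(u_\eps-u)
\end{equation}
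by $C\eps^{1/3}$ in the first case and by $C\eps^{1/2}$ in the second. The exponent $1/3$ reappears for Robin conditions in \cite[Remark~4.1]{FM18}, and the exponent $1/2$ for unbounded domains with zero flux in \cite{FKY18}. We know of no better rates for general graphs, and of no proof that $u_\eps$ converges strongly in $L^2$ for graphs with flat parts, such as the Stefan graph.

Our first aim is to prove that, when $\sigma_\eps=O(\eps^{1/2})$, in both cases above
\[
u_\eps\to u\quad\text{strongly in }C([0,T];L^2(\Omega)).
\]
This can fail whenever $\sigma_\eps/\eps^{1/2}$ is unbounded. The second aim is to treat a noncoercive graph together with a nonzero flux. Then (P) may have no weak solution. The functions $u_\eps$ still converge, but part of their mass may collect on $\Gamma$, with a density $b$, and the boundary condition becomes
\begin{equation}\label{dyn}
\partial_tb+\partial_\nu\xi=h,\qquad b\in\partial I_R(\xi)\quad\text{on }\Sigma.
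\end{equation}
Here $I_R$ is the indicator function of the closure $R$ of the range of $\beta$. The third aim is to find the exact rates. For $\sigma_\eps=O(\eps^{1/2})$ and the initial data $u_{0\eps}$ constructed in \cite{CF16}, the bounds on $\Err$ compare as follows.
\begin{center}
\begin{tabular}{l|c|c}
Setting & \cite{CF16} & This paper\\ \hline
coercive $\beta$, any $h\in L^2(\Sigma)$ & $O(\eps^{1/3})$ & $o(\eps^{1/2})$\\
any $\beta$, $h=0$ & $O(\eps^{1/2})$ & $o(\eps^{1/2})$\\
any $\beta$, $h=0$, bounded $BV$ data & $O(\eps^{1/2})$ & $O(\eps^{2/3})$\\
any $\beta$, any $h\in L^2(\Sigma)$ & not covered & $O(\eps^{1/4})$
\end{tabular}
\end{center}
The last line refers to the first term in \eqref{err}. No entry of the last column can be improved.

Two observations drive the proofs. A comparison principle for the elliptic equation \eqref{CH2} bounds the trace of $u_\eps$, although $u_\eps$ need not be bounded in $H^1(\Omega)$. Moreover, the error identity controls $\eps\int_Q|\nabla u_\eps|^2$, so that any gain over the rate $\eps^{1/2}$ gives strong convergence by interpolation.

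Several other ingredients are borrowed. The energy estimate, the $L^2$ estimate for $h=0$ and the error identity come from \cite{CF16}. Two Cahn--Hilliard problems with different parameters are compared in \cite{FKY18}. The $L^1$ contraction and $BV$ estimates for (P) follow classical lines (see \cite{Vaz07}), and the use of a mollified $BV$ solution is in the spirit of \cite{Kuz76}. Relaxation of noncoercive problems in the dual of $H^1(\Omega)$ goes back to \cite{DK99}; see also \cite{Bre72}. The mere convergence to a relaxed flow is to be expected from the theory in \cite{Att84}, and generalized solutions for related elliptic obstacle problems appear in \cite{AIMT08}. In the noncoercive case, our contribution is the description \eqref{dyn} of the limit and the sharp rate.

Section~2 contains the assumptions and the convergence theorem. In Section~3 we estimate the solutions of (P)$_\eps$ and of a uniformly parabolic approximation of (P). The limit is identified in Section~4. In Section~5 we prove the error estimates and deduce the strong convergence. Section~6 is devoted to higher rates and to optimality, and the $BV$ estimate is proved in Section~7.

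\begin{itemize}\itemsep0pt
\item[1.] Introduction
\item[2.] Convergence results
\begin{itemize}\itemsep0pt
\item[2.1.] Notation
\item[2.2.] Assumptions and the Cahn--Hilliard system
\item[2.3.] Convergence theorem
\end{itemize}
\item[3.] Uniform estimates
\begin{itemize}\itemsep0pt
\item[3.1.] Estimates for (P)$_\eps$
\item[3.2.] Approximate problem for (P)
\end{itemize}
\item[4.] Proof of the convergence theorem: the limit problem
\item[5.] Error estimates and strong convergence
\item[6.] Improvement and optimality of the rates
\item[7.] Appendix
\end{itemize}

\section{Convergence results}

\subsection{Notation}

Let $H:=L^2(\Omega)$, $V:=H^1(\Omega)$ and $W:=\{z\in H^2(\Omega):\partial_\nu z=0\}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H$ or $H^d$, and $\langle\cdot,\cdot\rangle$ for the pairing of $V^*$ with $V$. The $L^2$ norms on $\Gamma$, $Q$, $\Sigma$ are $\|\cdot\|_\Gamma$, $\|\cdot\|_Q$, $\|\cdot\|_\Sigma$, and $\|\cdot\|_1$ is the norm of $L^1(\Omega)$. In subscripts, $C(X)$ stands for $C([0,T];X)$. The truncation at levels $\pm k$ is $\Tr_k$.

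Define $A:V\to V^*$ by $\langle Av,z\rangle:=(\nabla v,\nabla z)$, so that $A=-\Delta$ on $W$. Put $m(v):=\langle v,1\rangle/|\Omega|$, and let $\mathcal N$ be the inverse of $A$ between the subspaces where $m=0$. We norm $V^*$ by $\|v\|_*^2:=\|\nabla\mathcal N(v-m(v))\|^2+m(v)^2$. Then
\begin{equation}\label{dual}
|\langle v,z\rangle|\le\|v\|_*\|\nabla z\|\quad\text{if }m(v)=0,\ z\in V.
\end{equation}
If $e\in H^1(0,T;V^*)$ and $w\in L^2(0,T;V)$ satisfy $m(e)=0$ and $e'+Aw=0$, testing by $\mathcal Ne$ gives
\begin{equation}\label{id}
\frac12\frac d{dt}\|e\|_*^2+\langle e,w\rangle=0.
\end{equation}

\subsection{Assumptions and the Cahn--Hilliard system}

The labels (A1)--(A6) correspond to those of \cite{CF16}. The following four conditions are \emph{always in force}.
\begin{itemize}
\item[(A1)] $\beta=\partial\hb$, where $\hb:\R\to[0,+\infty]$ is convex and lower semicontinuous, and $\hb(0)=0$.
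\item[(A3)] $\pi_\eps:\R\to\R$ is Lipschitz, and $\sigma_\eps:=|\pi_\eps(0)|+\|\pi_\eps'\|_{L^\infty(\R)}\to0$ as $\eps\searrow0$.
\item[(A4)] $g\in L^2(Q)$, $h\in L^2(\Sigma)$ and $\int_\Omega g+\int_\Gamma h=0$ a.e.\ in $(0,T)$. We fix $f\in L^2(0,T;V)$ with $\langle Af,z\rangle=\int_\Omega gz+\int_\Gamma hz$ for all $z\in V$.
\item[(A5)] $u_{0\eps}\in V$, $u_{0\eps}\to u_0$ in $H$, $m(u_{0\eps})=m(u_0)=:m_0\in\mathop{\rm int}D(\beta)$, and
\[
\|u_{0\eps}\|^2+\eps\|\nabla u_{0\eps}\|^2+\int_\Omega\hb(u_{0\eps})\le c_0 .
\]
\end{itemize}
The next three are used \emph{only where stated}.
\begin{itemize}
\item[(A2)] $\hb(y)\ge c_1y^2-c_2$ for all $y\in\R$, with $c_1,c_2>0$.
\item[(A6)] $h=0$.
\item[(A7)] $\sigma_\eps\le\kappa\eps^{1/2}$ for some constant $\kappa$.
\end{itemize}
The resolvent $(I+\eps A)^{-1}$ does not increase $\int_\Omega\hb$ (see \cite[Appendix]{CF16}). Thus, if $u_0\in H$, $\hb(u_0)\in L^1(\Omega)$ and $m_0\in\mathop{\rm int}D(\beta)$, then (A5) holds for the choice
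\begin{equation}\label{can}
u_{0\eps}:=(I+\eps A)^{-1}u_0,\qquad\text{for which}\quad\|u_{0\eps}-u_0\|_*^2\le\eps\|u_0\|^2 .
\end{equation}

\paragraph{Proposition 2.1.}{\it For each $\eps\in(0,1]$ there exist
\[
u_\eps\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;W),\quad\mu_\eps\in L^2(0,T;V),\quad\xi_\eps\in L^2(Q)
\]
such that $u_\eps(0)=u_{0\eps}$, $\xi_\eps\in\beta(u_\eps)$ a.e.\ in $Q$ and, with $w_\eps:=\mu_\eps+f$,
\begin{equation}\label{CH}
u_\eps'+Aw_\eps=Af,\qquad w_\eps=\xi_\eps+r_\eps,\qquad r_\eps:=\eps Au_\eps+\pi_\eps(u_\eps).
\end{equation}
The component $u_\eps$ is unique.}

\medskip
This is a known result; see \cite{KNP95} and \cite[Proposition~2.1 and Section~3]{CF16}. For fixed $\eps$, condition (A2) is no restriction, since the identity can be added to $\beta$ and subtracted from $\pi_\eps$.

\subsection{Convergence theorem}

Recall that $R$ is the closure of the range of $\beta$. The relation $b\in\partial I_R(\xi)$ means that $\xi\in R$ and $b(c-\xi)\le0$ for all $c\in R$.

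\paragraph{Definition 2.2.}{\it A pair $(U,\xi)\in H^1(0,T;V^*)\times L^2(0,T;V)$ is a generalized solution of {\rm(P)} if
\begin{equation}\label{eq}
U'+A\xi=Af\quad\text{a.e.\ in }(0,T),\qquad U(0)=u_0,
\end{equation}
and for a.a.\ $t$ there are $u(t)\in L^1(\Omega)$ and $b(t)\in L^2(\Gamma)$ such that
\begin{gather}
\langle U(t),z\rangle=\int_\Omega u(t)z+\int_\Gamma b(t)z\quad\text{for all }z\in V\cap L^\infty(\Omega),\label{rep}\\
\xi(t)\in\beta(u(t))\ \text{ a.e.\ in }\Omega,\qquad b(t)\in\partial I_R(\xi(t))\ \text{ a.e.\ on }\Gamma.\label{incl}
\end{gather}
It is a weak solution if $b=0$ and $U=u\in L^\infty(0,T;H)$.}

\medskip
This is the weak form of \eqref{P1} and \eqref{dyn}. Weak solutions are those of \cite{CF16}, with $\mu=\xi-f$. If $\beta$ is onto, as in fast diffusion, then \eqref{incl} forces $b=0$.

\paragraph{Example 1 [\emph{Stefan graph}].} The function $\beta(y)=y-\Tr_1(y)$ satisfies (A2). It vanishes on $[-1,1]$, so the integral in \eqref{err} does not control $\|u_\eps-u\|_Q$.

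\paragraph{Example 2 [\emph{Sign graph}].} Let $\hb(y)=|y|$, $h=1$, $g=-|\Gamma|/|\Omega|$ and $u_0\equiv m_0>T|\Gamma|/|\Omega|$. Then $u=m_0+tg$, $b=t$, $\xi=1$ is a generalized solution. By the uniqueness stated below, (P) has no weak solution.

\paragraph{Theorem 2.3.}{\it Assume {\rm(A2)} or {\rm(A7)}.
\begin{itemize}
\item[\rm(i)] Problem {\rm(P)} has a generalized solution. The component $U$ is unique, \eqref{rep} holds for every $t$, and $|b(t)|\le\int_0^t|h(s)|\,ds$ a.e.\ on $\Gamma$. As $\eps\searrow0$,
\begin{gather*}
u_\eps\to U\quad\text{strongly in }C([0,T];V^*)\text{ and weakly in }H^1(0,T;V^*),\\
\eps\Delta u_\eps\to0,\quad\pi_\eps(u_\eps)\to0\quad\text{strongly in }L^2(Q).
\end{gather*}
Along a subsequence, $\mu_\eps\to\xi-f$ weakly in $L^2(0,T;V)$ and $\xi_\eps\to\xi$ weakly in $L^2(Q)$, where $(U,\xi)$ is a generalized solution.
\item[\rm(ii)] If {\rm(A2)} or {\rm(A6)} holds, then this is a weak solution and $u\in C([0,T];H)$. If {\rm(A7)} holds as well, then
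\begin{equation}\label{strong}
u_\eps\to u\quad\text{strongly in }C([0,T];H).
\end{equation}
\end{itemize}}

\section{Uniform estimates}

In Sections~3--5, the constants $C$ depend only on $\Omega$, $T$, $\beta$, $f$, $g$, $h$, $m_0$, $c_0$ and, under (A7), on $\kappa$. In particular, they depend on the initial data only through $m_0$ and $c_0$. We take $\eps$ so small that $\sigma_\eps\le1$ and, under (A2), $\sigma_\eps\le c_1/2$.

\subsection{Estimates for (P)$_\eps$}

We start with two inequalities. Since $J_\delta:=(I+\delta A)^{-1}$ does not increase $\int_\Omega\hb$, we have $(\xi_\eps,u_\eps-J_\delta u_\eps)\ge0$. Dividing by $\delta$ and letting $\delta\searrow0$ gives $(\xi_\eps,Au_\eps)\ge0$. We now test the first equation in \eqref{CH} by $u_\eps$ and use $\langle Aw_\eps,u_\eps\rangle=(w_\eps,Au_\eps)$. By Young's inequality,
\begin{equation}\label{L2}
\frac d{dt}\|u_\eps\|^2+\eps\|Au_\eps\|^2\le C\frac{\sigma_\eps^2}\eps\bigl(1+\|u_\eps\|^2\bigr)+2\|g\|\|u_\eps\|+2\|h\|_\Gamma\|u_\eps\|_\Gamma .
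\end{equation}

Next, let $\widehat\pi_\eps(y):=\int_0^y\pi_\eps$, so that $|\widehat\pi_\eps(y)|\le\sigma_\eps(1+y^2)$, and put
\[
E_\eps(v):=\frac\eps2\|\nabla v\|^2+\int_\Omega\hb(v)+\int_\Omega\widehat\pi_\eps(v).
\]
The first two terms, extended by $+\infty$, form a convex lower semicontinuous functional on $V^*$. The function $w_\eps-\pi_\eps(u_\eps)\in L^2(0,T;V)$ is a subgradient of it at $u_\eps$. By \cite[Lemme~3.3]{Bre73} and the usual chain rule for the third term, $E_\eps(u_\eps)$ is absolutely continuous with derivative $\langle u_\eps',w_\eps\rangle=(\nabla f-\nabla w_\eps,\nabla w_\eps)$. Hence
\begin{equation}\label{energy}
\frac d{dt}E_\eps(u_\eps)+\frac12\|\nabla w_\eps\|^2\le\frac12\|\nabla f\|^2 .
\end{equation}

\paragraph{Lemma 3.1.}{\it Under {\rm(A2)} we have $\|u_\eps\|_{C(H)}\le C$. Under {\rm(A7)} we have
\begin{equation}\label{rough}
\|u_\eps\|_{C(H)}^2+\eps\|Au_\eps\|_Q^2\le C\bigl(1+\eps^{-1/4}\|h\|_\Sigma^2\bigr).
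\end{equation}
In both cases,}
\begin{equation}\label{wb}
\sigma_\eps\bigl(1+\|u_\eps\|^2_{C(H)}\bigr)\to0,\qquad\|w_\eps\|_{L^2(0,T;V)}\le C .
\end{equation}

\paragraph{Proof.} By (A5), $E_\eps(u_{0\eps})\le C$. Under (A2) we have $E_\eps(v)\ge\frac{c_1}2\|v\|^2-C$, and \eqref{energy} gives the first bound.

For $v\in W$, the inequalities $\|v\|_\Gamma^2\le C\|v\|\|v\|_V$ and $\|\nabla v\|^2\le\|v\|\|Av\|$ yield
\[
\eps^{1/4}\|v\|_\Gamma^2\le C\|v\|^2+C\|v\|^{3/2}\bigl(\eps^{1/2}\|Av\|\bigr)^{1/2}\le C\|v\|^2+\frac\eps2\|Av\|^2 .
\]
The last term of \eqref{L2} is at most $\eps^{-1/4}\|h\|_\Gamma^2+\eps^{1/4}\|u_\eps\|_\Gamma^2$. Under (A7), Gronwall's lemma therefore gives \eqref{rough}.

The first quantity in \eqref{wb} is now at most $C\sigma_\eps$ or $C\eps^{1/4}$. Thus $E_\eps(u_\eps)\ge-C$, and \eqref{energy} implies $\|\nabla w_\eps\|_Q\le C$. By \eqref{CH}, $u_\eps$ is bounded in $H^1(0,T;V^*)$.

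To bound the mean of $w_\eps$, fix $\rho>0$ with $m_0\pm\rho\in D(\beta)$. Since $\hb\ge0$, the subgradient inequality gives
\begin{equation}\label{mean}
\rho|s|\le s(y-m_0)+\max_\pm\hb(m_0\pm\rho)\quad\text{for }s\in\beta(y).
\end{equation}
Moreover, by \eqref{dual},
\[
(\xi_\eps,u_\eps-m_0)\le\bigl(w_\eps-\pi_\eps(u_\eps),u_\eps-m_0\bigr)\le\|\nabla w_\eps\|\|u_\eps-m_0\|_*+C .
\]
Hence $|m(w_\eps)|=|m(\xi_\eps)+m(\pi_\eps(u_\eps))|\le C(1+\|\nabla w_\eps\|)$, and the Poincar\'e--Wirtinger inequality concludes the proof.\fine

\medskip
The next lemma removes the loss caused by the boundary flux.

\paragraph{Lemma 3.2.}{\it Under {\rm(A2)} we have $\|u_\eps\|_\Sigma\le C$ and $\eps\|Au_\eps\|_Q^2\le C(1+\sigma_\eps^2/\eps)$.}

\paragraph{Proof.} If $s\in\beta(y)$, then $sy\ge\hb(y)\ge\max\{0,c_1y^2-c_2\}$. Therefore
\begin{equation}\label{coer}
|s|\ge c_1|y|-\sqrt{c_1c_2}.
\end{equation}
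With $c_3:=1+\sqrt{c_1c_2}$, it follows that
\[
\bigl(\xi_\eps+\pi_\eps(u_\eps)\bigr)\sign u_\eps\ge\frac{c_1}2|u_\eps|-c_3\quad\text{a.e.\ in }Q .
\]
Fix a time at which \eqref{CH} holds, and let $z\in W$ solve
\[
\eps Az+\frac{c_1}2z=|w_\eps|+c_3 .
\]
Then $z\ge0$. Testing by $z$ and by $Az$ gives $\|z\|_V\le C(1+\|w_\eps\|_V)$.

On the set $\{u_\eps>z\}$ we have $u_\eps>0$, and hence $\eps A(u_\eps-z)+\frac{c_1}2(u_\eps-z)\le0$. Multiplying by $(u_\eps-z)_+$ and integrating, we find $u_\eps\le z$. In the same way $-u_\eps\le z$. The inequality $|u_\eps|\le z$ passes to the traces, so
\[
\|u_\eps\|_\Gamma\le\|z\|_\Gamma\le C(1+\|w_\eps\|_V).
\]
The first assertion follows from \eqref{wb}, and the second by integrating \eqref{L2}.\fine

\medskip
We record what the two lemmas give. Under (A2), or under (A6) and (A7),
\begin{equation}\label{good}
\|u_\eps\|_{C(H)}\le C,\qquad\eps\|Au_\eps\|_Q+\|\pi_\eps(u_\eps)\|_Q\le C(\eps^{1/2}+\sigma_\eps).
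\end{equation}
Under (A7) alone,
\begin{equation}\label{bad}
\|u_\eps\|_{C(H)}\le C\eps^{-1/8},\qquad\eps\|Au_\eps\|_Q+\|\pi_\eps(u_\eps)\|_Q\le C\eps^{3/8}.
\end{equation}

\subsection{Approximate problem for (P)}

The properties of (P) that rest on the maximum principle will be obtained from a second order approximation. For $\lambda\in(0,1]$, let $\beta_\lambda$ be the Yosida approximation of $\beta$. Its primitive $\hb_\lambda$ increases to $\hb$ as $\lambda\searrow0$. By mollifying $\beta_\lambda$ and subtracting a constant, we get a smooth nondecreasing $\gamma_\lambda$ with bounded derivatives, $\gamma_\lambda(0)=0$ and $|\gamma_\lambda-\beta_\lambda|\le\lambda$. Put $a_\lambda(y):=\gamma_\lambda(y)+\lambda y$. The primitive $\widehat a_\lambda(y):=\int_0^ya_\lambda$ satisfies
\begin{equation}\label{prim}
\max\Bigl\{\frac\lambda2y^2,\ \hb_\lambda(y)-1\Bigr\}\le\widehat a_\lambda(y)\le\hb(y)+y^2+1 .
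\end{equation}
The uniformly parabolic problem
\begin{equation}\label{Pl}
v_\lambda'+A\theta_\lambda=Af,\qquad\theta_\lambda=a_\lambda(v_\lambda),\qquad v_\lambda(0)=u_0
\end{equation}
has a unique solution $v_\lambda\in H^1(0,T;V^*)\cap L^2(0,T;V)$. For $s\le t$ we set
\[
G(s,t):=t-s+\Bigl(\int_s^t\bigl(\|g\|^2+\|h\|_\Gamma^2\bigr)\Bigr)^{1/2}.
\]

\paragraph{Lemma 3.3.}{\it For all $\lambda\in(0,1]$ and $t\in[0,T]$,
\begin{equation}\label{lb}
\|\theta_\lambda\|_{L^2(0,T;V)}+\lambda\|v_\lambda(t)\|^2+\int_\Omega\hb_\lambda(v_\lambda(t))+\|v_\lambda(t)\|_1\le C .
\end{equation}
For $0\le\phi\in C^1(\overline\Omega)$ and $k>0$,
\begin{equation}\label{tail1}
\int_\Omega(|v_\lambda(t)|-k)_+\phi\le\int_0^t\!\!\int_\Gamma|h|\phi+\omega_\phi(k).
\end{equation}
Under {\rm(A2)} or {\rm(A6)} we also have
\begin{gather}
\|v_\lambda(t)\|^2\le\|u_0\|^2+CG(0,t),\label{start}\\
\|(|v_\lambda(t)|-k)_+\|^2\le\|(|u_0|-k)_+\|^2+\omega(k).\label{tail2}
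\end{gather}
Here $\omega_\phi(k)$ and $\omega(k)$ are independent of $\lambda$ and $t$ and tend to $0$ as $k\to\infty$. The function $\omega$ depends on $u_0$ only through $m_0$ and $c_0$.}

\paragraph{Proof.} Testing \eqref{Pl} by $\theta_\lambda$ gives
\begin{equation}\label{en2}
\int_\Omega\widehat a_\lambda(v_\lambda(t))+\frac12\int_0^t\|\nabla\theta_\lambda\|^2\le\int_\Omega\widehat a_\lambda(u_0)+\frac12\|\nabla f\|_Q^2 .
\end{equation}
By \eqref{prim}, the right-hand side is bounded, and \eqref{mean} holds for $a_\lambda$ with a constant independent of $\lambda$. So $m(\theta_\lambda)$ is estimated as in Lemma~3.1. This bounds the first three terms in \eqref{lb}.

Let $\eta$ be convex with Lipschitz derivative. We test by $\eta'(v_\lambda)\phi$ and drop the nonnegative term containing $\eta''$:
\begin{equation}\label{ent}
\int_\Omega\bigl(\eta(v_\lambda(t))-\eta(u_0)\bigr)\phi\le\int_0^t\!\!\int_\Omega\eta'(v_\lambda)(g\phi-\nabla\theta_\lambda\cdot\nabla\phi)+\int_0^t\!\!\int_\Gamma\eta'(v_\lambda)h\phi .
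\end{equation}
Let $\eta(y)$ tend to $(|y|-k)_+$, with $|\eta'|\le1$ and $\eta'=0$ on $[-k,k]$. The choice $k=0$, $\phi=1$ completes \eqref{lb}. Consequently the set $Q_k:=\{|v_\lambda|>k\}\subset Q$ has measure at most $C/k$. For $k>0$, the first term on the right of \eqref{ent} is then at most $C\|\phi\|_{C^1}k^{-1/2}$. This proves \eqref{tail1}.

Under (A2), we apply \eqref{coer} to $\beta_\lambda(y)\in\beta(y-\lambda\beta_\lambda(y))$ and get $|y|\le C(1+|\beta_\lambda(y)|)\le C(1+|a_\lambda(y)|)$. Hence $\|v_\lambda\|_\Sigma\le C$. Under (A6) there is no boundary term. In both cases, \eqref{ent} with $\eta(y)=y^2$ and $\phi=1$ gives first $\|v_\lambda\|_{C(H)}\le C$ and then \eqref{start}.

Finally, take $\eta(y)=(|y|-k)_+^2$ and $\phi=1$. The right-hand side of \eqref{ent} is at most $C\|g\|_{L^2(Q_k)}+C\|h\|_{L^2(\Sigma_k)}$, where $\Sigma_k:=\{|v_\lambda|>k\}\subset\Sigma$. Under (A2), $\Sigma_k$ has measure at most $C/k^2$. Absolute continuity of the integral gives \eqref{tail2}.\fine

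\paragraph{Lemma 3.4.}{\it If $\bar v_\lambda$ solves \eqref{Pl} with data $\bar u_0,\bar g,\bar h$, then}
\begin{equation}\label{L1}
\|v_\lambda(t)-\bar v_\lambda(t)\|_1\le\|u_0-\bar u_0\|_1+\int_0^t\!\!\int_\Omega|g-\bar g|+\int_0^t\!\!\int_\Gamma|h-\bar h| .
\end{equation}

\paragraph{Proof.} Put $e:=v_\lambda-\bar v_\lambda$ and test the difference of the equations by $\Tr_\delta(e)/\delta$. We have
\[
\nabla(\theta_\lambda-\bar\theta_\lambda)=a_\lambda'(v_\lambda)\nabla e+\bigl(a_\lambda'(v_\lambda)-a_\lambda'(\bar v_\lambda)\bigr)\nabla\bar v_\lambda .
\]
So the diffusion term is bounded below by $-\sup|a_\lambda''|\int_{\{0<|e|<\delta\}}|\nabla\bar v_\lambda||\nabla e|$, which vanishes as $\delta\searrow0$. The remaining terms give \eqref{L1}.\fine

\section{Proof of the convergence theorem: the limit problem}

Let $\hb^*$ be the convex conjugate of $\hb$. It is nonnegative, it vanishes at $0$, and its domain has closure $R$. Put $\Psi(z):=\int_\Omega\hb^*(z)$. We call $(U,\xi)\in H^1(0,T;V^*)\times L^2(0,T;V)$ a \emph{variational solution} if it satisfies \eqref{eq} and, for a.a.\ $t$,
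\begin{equation}\label{VI}
\Psi(\xi(t))+\langle U(t),z-\xi(t)\rangle\le\Psi(z)\quad\text{for all }z\in V .
\end{equation}
Two variational solutions satisfy $\langle U_1-U_2,\xi_1-\xi_2\rangle\ge0$. If they have the same $f$ and $m_0$, then \eqref{id} gives
\begin{equation}\label{contr}
\|U_1-U_2\|_{C(V^*)}\le\|U_1(0)-U_2(0)\|_* .
\end{equation}
The following lemma handles both approximations.

\paragraph{Lemma 4.1.}{\it Let $v_n\in H^1(0,T;V^*)\cap L^2(Q)$ satisfy $v_n'+A\theta_n=Af$, $m(v_n)=m_0$ and $v_n(0)\to u_0$ in $V^*$, with $\theta_n$ bounded in $L^2(0,T;V)$. Suppose that $y_n,\xi_n\in L^2(Q)$ satisfy $\xi_n\in\beta(y_n)$ a.e.\ and
\[
\|v_n-y_n\|_Q+\|\theta_n-\xi_n\|_Q\to0,\qquad\liminf_{n\to\infty}\int_Qv_n(\theta_n-\xi_n)\ge0 .
\]
Then a subsequence of $(v_n,\theta_n)$ converges weakly in $H^1(0,T;V^*)\times L^2(0,T;V)$ to a variational solution $(U,\xi)$. The whole sequence $v_n$ converges weakly to $U$, and $v_n(t)\to U(t)$ weakly in $V^*$ for every $t$.}

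\paragraph{Proof.} The sequence $v_n$ is bounded in $H^1(0,T;V^*)$. We extract a weakly convergent subsequence, whose limit satisfies \eqref{eq}. By \eqref{id},
\[
\int_Qv_n\theta_n=\frac12\|v_n(0)-m_0\|_*^2-\frac12\|v_n(T)-m_0\|_*^2+\int_0^T\langle v_n-m_0,f\rangle+m_0\int_Q\theta_n .
\]
The corresponding identity holds for $(U,\xi)$. Hence $\limsup\int_Qv_n\theta_n\le\int_0^T\langle U,\xi\rangle$. For $z\in L^2(0,T;V)$, the inclusion $y_n\in\partial\hb^*(\xi_n)$ gives
\[
\int_Q\hb^*(z)\ge\int_Q\hb^*(\xi_n)+\int_Qv_n(z-\theta_n)+\int_Qv_n(\theta_n-\xi_n)+\int_Q(y_n-v_n)(z-\xi_n).
\]
The last integral tends to $0$. By weak lower semicontinuity,
\[
\int_0^T\Psi(z)\ge\int_0^T\bigl(\Psi(\xi)+\langle U,z-\xi\rangle\bigr).
\]
The choice $z=0$ shows that $\Psi(\xi)$ is integrable. Now take $z=z_0\in D(\Psi)$ on an arbitrary measurable set of times, and $z=\xi$ elsewhere. Letting $(z_0,\Psi(z_0))$ run through a countable dense subset of the graph of $\Psi$ in $V\times\R$, we obtain \eqref{VI}. By \eqref{contr}, $U$ does not depend on the subsequence.\fine

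\medskip
The lemma applies to \eqref{Pl}, with $\xi_\lambda:=\beta_\lambda(v_\lambda)$ and $y_\lambda:=v_\lambda-\lambda\xi_\lambda$. Indeed, $|\theta_\lambda-\xi_\lambda-\lambda v_\lambda|\le\lambda$. Hence $v_\lambda(\theta_\lambda-\xi_\lambda)\ge-\lambda/4$, and \eqref{lb} shows that $\theta_\lambda-\xi_\lambda$ and $\lambda\xi_\lambda$ tend to $0$ in $L^2(Q)$. Thus a variational solution exists, and
\begin{equation}\label{vl}
v_\lambda(t)\to U(t)\quad\text{weakly in }V^*\text{ for every }t\in[0,T].
\end{equation}

\paragraph{Lemma 4.2.}{\it Every variational solution is a generalized solution. It satisfies \eqref{rep} for every $t$, with $|b(t)|\le\int_0^t|h|$. Two generalized solutions with the same data have the same component $U$.}

\paragraph{Proof.} Fix $t$. By \eqref{lb} and \eqref{vl}, $v_\lambda(t)$ converges weakly star to a Radon measure $M$ on $\overline\Omega$, which agrees with $U(t)$ on $C^1(\overline\Omega)$. Write $M=u(t)\,dx+M_s$, with $M_s$ singular with respect to the Lebesgue measure. Let $p_k\in L^\infty(\Omega)$ be a weak star limit point of $\Tr_k(v_\lambda(t))$. Lower semicontinuity and \eqref{tail1} give
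\[
\int_{\overline\Omega}\phi\,d|M_s|\le\int_{\overline\Omega}\phi\,d|M-p_k\,dx|\le\int_0^t\!\!\int_\Gamma|h|\phi+\omega_\phi(k)
\]
for $0\le\phi\in C^1(\overline\Omega)$. Letting $k\to\infty$, we find $M_s=b(t)\,d\Gamma$ with $|b(t)|\le\int_0^t|h|$. This proves \eqref{rep} for smooth $z$. Any $z\in V\cap L^\infty(\Omega)$ is a limit of uniformly bounded smooth functions in $V$, a.e.\ in $\Omega$ and a.e.\ on $\Gamma$. So \eqref{rep} holds in general.

Now fix a time at which \eqref{VI} holds. Then $\xi\in R$ a.e.\ in $\Omega$, and hence a.e.\ on $\Gamma$. Let $c\in D(\hb^*)$, $\zeta:=\Tr_k(c-\xi)$, and $\phi\in C^1(\overline\Omega)$ with $0\le\phi\le1$. The function $\xi+\zeta$ lies between $\xi$ and $c$, so $\hb^*(\xi+\zeta)$ is integrable. We take $z=\xi+\phi\zeta$ in \eqref{VI}. By convexity,
\[
\int_\Omega u\zeta\phi+\int_\Gamma b\zeta\phi\le\int_\Omega\bigl(\hb^*(\xi+\zeta)-\hb^*(\xi)\bigr)\phi .
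\]
As $\phi$ is arbitrary, this is an inequality between measures on $\overline\Omega$, and it holds separately on $\Omega$ and on $\Gamma$. Letting $k\to\infty$, we get
\[
u(c-\xi)\le\hb^*(c)-\hb^*(\xi)\ \text{ a.e.\ in }\Omega,\qquad b(c-\xi)\le0\ \text{ a.e.\ on }\Gamma .
\]
Using a countable dense subset of the graph of $\hb^*$, we obtain \eqref{incl}.

Finally, two generalized solutions satisfy $\langle U_1-U_2,\Tr_k(\xi_1-\xi_2)\rangle\ge0$, by \eqref{rep}, \eqref{incl} and monotonicity. We let $k\to\infty$ and conclude from \eqref{id} that $U_1=U_2$.\fine

\paragraph{Lemma 4.3.}{\it Assume {\rm(A2)} or {\rm(A6)}. Then $b=0$ and $U=u\in C([0,T];H)$, with $\|u\|_{C(H)}\le C$. If $\tilde u_\eps$ is the weak solution of {\rm(P)} with initial value $u_{0\eps}$, then $\tilde u_\eps\to u$ in $C([0,T];H)$.}

\paragraph{Proof.} By \eqref{start}, the convergence \eqref{vl} holds weakly in $H$. Thus $b=0$ and $U=u$ is bounded in $H$ and weakly continuous. By lower semicontinuity, \eqref{start}, \eqref{tail2} and \eqref{L1} hold for weak solutions of (P). From \eqref{lb} and the monotonicity of $\hb_\lambda$ in $\lambda$, we also get $\hb(u(t))\in L^1(\Omega)$ for every $t$. So each $u(t)$ is an admissible initial value.

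Weak continuity and \eqref{start} imply $u(\tau)\to u_0$ in $H$ as $\tau\searrow0$. We apply \eqref{L1} on $(0,T-\tau)$ to $u$ and $u(\cdot+\tau)$. Since translations are continuous in $L^1$, this gives $u\in C([0,T];L^1(\Omega))$. By \eqref{L1} again, $\tilde u_\eps\to u$ in that space. Both statements carry over to $C([0,T];H)$, by \eqref{tail2}, the convergence $u_{0\eps}\to u_0$ in $H$, and the elementary inequality
\[
|y-\bar y|^2\le6k|y-\bar y|+3(|y|-k)_+^2+3(|\bar y|-k)_+^2 ,
\]
in which $k$ is sent to infinity last.\fine

\paragraph{Proof of Theorem 2.3 (first part).} By \eqref{good} or \eqref{bad}, $\eps Au_\eps$ and $\pi_\eps(u_\eps)$ tend to $0$ in $L^2(Q)$. By \eqref{wb},
\[
\int_Qu_\eps r_\eps\ge-C\sigma_\eps\bigl(1+\|u_\eps\|_{C(H)}^2\bigr)\to0 .
\]
So Lemma~4.1 applies along any sequence $\eps\searrow0$, with $v_n=y_n=u_\eps$, $\theta_n=w_\eps$ and $\xi_n=\xi_\eps$. Together with Lemmas~4.2 and~4.3, this proves everything except the two strong convergences of $u_\eps$. These are proved in the next section.\fine

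\section{Error estimates and strong convergence}

Put $D_\eps:=\|u_{0\eps}-u_0\|_*^2$. The quantity $\Err$ is defined by \eqref{err}, for any solution of (P)$_\eps$ and any weak solution of (P).

\paragraph{Theorem 5.1.}{\it The following estimates hold for all sufficiently small $\eps$.
\begin{itemize}
\item[\rm(i)] Under {\rm(A2)}, we have $\Err\le C(D_\eps+\eps^{1/2}+\sigma_\eps)$.
\item[\rm(ii)] Assume {\rm(A7)} and one of {\rm(A2)}, {\rm(A6)}. Then, for every $z\in L^2(0,T;V)$,
\begin{equation}\label{key}
\begin{split}
\Err+\eps\|\nabla u_\eps\|_Q^2&+\eps^{1/2}\|u_\eps-u\|_Q^2\\
&\le C\bigl(D_\eps+\eps\|\nabla z\|_Q^2+\eps^{1/2}\|u-z\|_Q\bigr).
\end{split}
\end{equation}
In particular, $\Err\le CD_\eps+o(\eps^{1/2})$.
\item[\rm(iii)] Under {\rm(A7)} alone, we have $\|u_\eps-U\|_{C(V^*)}^2\le C(D_\eps+\eps^{1/4})$.
\end{itemize}}

\paragraph{Proof.} In cases (i) and (ii), put $e:=u_\eps-u$. Then $m(e)=0$, and $\|e\|_{C(H)}\le C$ by \eqref{good} and Lemma~4.3. Identity \eqref{id} gives
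\begin{equation}\label{eid}
\frac12\frac d{dt}\|e\|_*^2+(\xi_\eps-\xi,e)=-(r_\eps,e),
\end{equation}
where the second term is nonnegative. Integrating and using \eqref{good}, we obtain (i).

For (ii) we write $e=(u_\eps-z)+(z-u)$ and integrate by parts against the first summand only:
\[
-\eps(Au_\eps,e)\le-\frac\eps2\|\nabla u_\eps\|^2+\frac\eps2\|\nabla z\|^2+\eps\|Au_\eps\|\|u-z\| .
\]
By \eqref{dual} and (A7),
\[
-(\pi_\eps(u_\eps),e)\le\sigma_\eps\|\nabla u_\eps\|\|e\|_*\le\frac\eps4\|\nabla u_\eps\|^2+\kappa^2\|e\|_*^2 .
\]
We insert both bounds in \eqref{eid} and recall that $\eps\|Au_\eps\|_Q\le C\eps^{1/2}$. Gronwall's lemma then bounds the first two terms of \eqref{key}. For the third, \eqref{dual} yields
\begin{align*}
\eps^{1/2}\|e\|^2&=\eps^{1/2}(e,u_\eps-z)+\eps^{1/2}(e,z-u)\\
&\le\|e\|_*^2+\eps\|\nabla(u_\eps-z)\|^2+C\eps^{1/2}\|u-z\| ,
\end{align*}
and integration in time completes \eqref{key}. Since $L^2(0,T;V)$ is dense in $L^2(Q)$, the infimum over $z$ of $\eps^{1/2}\|\nabla z\|_Q^2+\|u-z\|_Q$ tends to $0$. This gives the last claim of (ii).

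In case (iii), $U$ need not take values in $H$, so we compare Cahn--Hilliard problems with each other. Fix $\eps$, and put $\eps_n:=2^{-n}\eps$ and $u^0:=u_\eps$. For $n\ge1$, let $u^n$ solve \eqref{CH} with coefficient $\eps_n$, zero perturbation and initial value $u_{0\eps}$. Let $r^n$ be the corresponding remainder in \eqref{CH}. The bounds in (A5) and (A7) hold for all $n$ with the same constants. So \eqref{id}, monotonicity and \eqref{bad} give
\[
\|u^n-u^{n+1}\|_{C(V^*)}^2\le2\|r^n-r^{n+1}\|_Q\|u^n-u^{n+1}\|_Q\le C\eps_n^{3/8}\eps_n^{-1/8}=C\eps_n^{1/4}.
\]
Summing the square roots, we see that $u^n$ converges in $C([0,T];V^*)$ to some $\widetilde U$, with $\|u_\eps-\widetilde U\|_{C(V^*)}\le C\eps^{1/8}$. By Lemma~4.1, $\widetilde U$ is the variational solution with initial value $u_{0\eps}$. Now (iii) follows from \eqref{contr}.\fine

\paragraph{Proof of Theorem 2.3 (final part).} The convergence in $C([0,T];V^*)$ follows from Theorem~5.1\,(i) or (iii). It remains to prove \eqref{strong}.

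No rate is assumed for $D_\eps$. We therefore apply \eqref{key} with $u$ replaced by the function $\tilde u_\eps$ of Lemma~4.3, for which the initial error is zero:
\[
\|u_\eps-\tilde u_\eps\|_Q^2\le C\bigl(\eps^{1/2}\|\nabla z\|_Q^2+\|\tilde u_\eps-z\|_Q\bigr).
\]
By Lemma~4.3, $\limsup\|u_\eps-u\|_Q^2\le C\|u-z\|_Q$ for every $z\in L^2(0,T;V)$. Hence $u_\eps\to u$ in $L^2(Q)$.

To obtain uniformity in time, we integrate \eqref{L2} using (A7), \eqref{good}, and either Lemma~3.2 or $h=0$:
\begin{equation}\label{mono}
\|u_\eps(t)\|^2\le\|u_\eps(s)\|^2+CG(s,t)\quad\text{for }0\le s\le t\le T .
\end{equation}
Suppose that \eqref{strong} fails. Since $u\in C([0,T];H)$, there are $\eps_n\searrow0$ and $t_n\to t$ such that $\|u_{\eps_n}(t_n)-u(t)\|$ stays away from $0$. The convergence in $C([0,T];V^*)$ and \eqref{good} give $u_{\eps_n}(t_n)\to u(t)$ weakly in $H$. Along a subsequence, $u_{\eps_n}(s)\to u(s)$ in $H$ for $s=0$ and for a.a.\ $s$. Choose such an $s<t$ if $t>0$, and $s=0$ if $t=0$. By \eqref{mono},
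\[
\limsup_{n\to\infty}\|u_{\eps_n}(t_n)\|^2\le\|u(s)\|^2+CG(s,t).
\]
Letting $s\nearrow t$ when $t>0$, we see that this upper limit is at most $\|u(t)\|^2$. Thus $u_{\eps_n}(t_n)\to u(t)$ strongly in $H$, a contradiction.\fine

\section{Improvement and optimality of the rates}

Through the choice of $z$ in \eqref{key}, regularity of $u$ gives rates beyond $\eps^{1/2}$.

\paragraph{Theorem 6.1.}{\it Assume {\rm(A7)} and $D_\eps=O(\eps)$, as is the case for \eqref{can}.
\begin{itemize}
\item[\rm(i)] If {\rm(A2)} or {\rm(A6)} holds and $u\in L^2(0,T;H^s(\Omega))$ with $0<s\le1$, then $\Err=O(\eps^{1/(2-s)})$.
\item[\rm(ii)] Assume {\rm(A6)} and
\begin{equation}\label{BV}
u_0\in BV(\Omega)\cap L^\infty(\Omega),\qquad g\in L^\infty(Q),\qquad\int_0^T\|g(t)\|_{BV(\Omega)}\,dt<\infty .
\end{equation}
Then, for every graph $\beta$ as in {\rm(A1)},
\begin{equation}\label{23}
\Err+\eps\|\nabla u_\eps\|_Q^2=O(\eps^{2/3}),\qquad\|u_\eps-u\|_Q^2=O(\eps^{1/6}).
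\end{equation}
\end{itemize}}

\paragraph{Proof.} Suppose that for each $\delta\in(0,1]$ there is $z_\delta\in L^2(0,T;V)$ with
\begin{equation}\label{appr}
\|u-z_\delta\|_Q\le C\delta^s,\qquad\|\nabla z_\delta\|_Q\le C\delta^{s-1}.
\end{equation}
Choosing $\delta^{2-s}=\eps^{1/2}$, we see that the right-hand side of \eqref{key} is $O(\eps^{1/(2-s)})$.

In case (i) we have $H^s(\Omega)=D(A^{s/2})$. So \eqref{appr} holds for the projection of $u$ onto the eigenspaces of $A$ with eigenvalues at most $\delta^{-2}$.

In case (ii), Lemma~A of the Appendix shows that $u(t)$, extended by zero, is bounded in $BV(\R^d)\cap L^\infty(\R^d)$. Let $z_\delta(t)$ be its mollification at scale $\delta$. Then $u-z_\delta$ is $O(\delta)$ in $L^1$ and $O(1)$ in $L^\infty$, while $\nabla z_\delta$ is $O(1)$ in $L^1$ and $O(\delta^{-1})$ in $L^\infty$, uniformly in $t$. Hence \eqref{appr} holds with $s=1/2$, and \eqref{23} follows.\fine

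\medskip
We now show that (A7) and the exponents $1/2$, $2/3$ and $1/4$ are optimal.

\paragraph{Theorem 6.2.}{\it In {\rm(i)--(iii)}, let $\Omega=\{1<|x|<2\}$, let $\beta$ be the Stefan graph of Example~1, and let $h=0$.
\begin{itemize}
\item[\rm(i)] Let $\pi_\eps(y)=-\sigma_\eps y$, where $\sigma_\eps\to0$ and $\limsup_{\eps\searrow0}\sigma_\eps\eps^{-1/2}=\infty$. For $f=0$ and $u_0=0$, there are $u_{0\eps}$ satisfying {\rm(A5)} such that $u_\eps$ does not converge strongly in $L^2(Q)$.
\item[\rm(ii)] Let $0<\omega(\eps)\to0$ as $\eps\searrow0$. For $f=0$ and $\pi_\eps=0$, there is $u_0\in C(\overline\Omega)$ such that, with the choice \eqref{can},
\[
\limsup_{\eps\searrow0}\frac{\|u_\eps(T)-u(T)\|_*^2}{\omega(\eps)\,\eps^{1/2}}=\infty .
\]
\item[\rm(iii)] There are data satisfying \eqref{BV} such that, with \eqref{can} and any $\pi_\eps$ satisfying {\rm(A7)}, we have $\liminf_{\eps\searrow0}\eps^{-2/3}\Err>0$.
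\item[\rm(iv)] For any $\Omega$ and $\beta$, assume {\rm(A7)} and $b(t)\ne0$ for some $t$, as in Example~2. Then $\liminf_{\eps\searrow0}\eps^{-1/4}\|u_\eps(t)-U(t)\|_*^2>0$.
\end{itemize}}

\paragraph{Proof.} Let $\varphi_k$, $k\ge1$, be the nonconstant radial Neumann eigenfunctions of the shell, normalized in $H$, and let $\Lambda_k$ be their eigenvalues. They solve a regular Sturm--Liouville problem on $(1,2)$. Hence $\Lambda_k/k^2$ has a positive limit, and there is $a>0$ with $a|\varphi_k|\le1$ for all $k$ (see \cite[Chapters~V and~VI]{CH53}). Note that $m(\varphi_k)=0$, and that $\xi_\eps=0$ as long as $|u_\eps|\le1$.

\smallskip
(i) We work along a sequence with $\sigma_\eps^2/\eps\to\infty$, and set $u_{0\eps}:=0$ for the other values of $\eps$. For small $\eps$ we can choose $k$ with $\sigma_\eps/4\le\eps\Lambda_k\le\sigma_\eps/2$. Then
\[
\alpha_\eps:=\Lambda_k(\sigma_\eps-\eps\Lambda_k)\ge\sigma_\eps^2/(8\eps)\to\infty .
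\]
The data $u_{0\eps}:=ae^{-\alpha_\eps T/2}\varphi_k$ satisfy (A5) with $u_0=0$. On $[0,T/2]$ the solution is $u_\eps(t)=ae^{\alpha_\eps(t-T/2)}\varphi_k$. For $t\ge T/2$, \eqref{energy} gives
\[
-\frac{\sigma_\eps}2\|u_\eps(t)\|^2\le E_\eps(u_\eps(t))\le E_\eps(a\varphi_k)=\frac{a^2}2(\eps\Lambda_k-\sigma_\eps)\le-\frac{a^2\sigma_\eps}4 .
\]
Thus $\|u_\eps\|_Q^2\ge a^2T/4$, whereas the only possible limit is $u=0$.

\smallskip
(ii) Choose $k_1<k_2<\cdots$ such that $\eps_n:=\Lambda_{k_n}^{-2}\le1$ and $\omega(\eps_n)\le8^{-n}$. Put $u_0:=a\sum_{n\ge1}2^{-n}\varphi_{k_n}$. Then $u(t)\equiv u_0$ and
\[
u_\eps(t)=a\sum_{n\ge1}2^{-n}\,\frac{\exp(-\eps\Lambda_{k_n}^2t)}{1+\eps\Lambda_{k_n}}\,\varphi_{k_n},
\]
because both functions take values in $[-1,1]$. The $n$th mode alone gives
\[
\|u_{\eps_n}(T)-u_0\|_*^2\ge a^24^{-n}(1-e^{-T})^2\eps_n^{1/2},
\]
which proves the claim.

\smallskip
(iii) Put $y:=|x|-3/2$, $f:=\sin(\pi y)$, $g:=-\Delta f$ and $u_0:=f+\sign y$. Then $\partial_\nu f=0$, \eqref{BV} holds, and $(u,\xi)=(u_0,f)$ is a stationary weak solution. With $\chi:=\Tr_1(u_\eps)$ we have $u_\eps=\xi_\eps+\chi$ and $\xi_\eps(\chi-\sign y)\ge0$. Therefore
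\[
(\xi_\eps-\xi)(u_\eps-u)\ge(\xi_\eps-f)(\chi-\sign y)\ge|f||\chi-\sign y|\ge|y||\chi-\sign y| .
\]
Every $\psi\in H^1(-\delta,\delta)$ satisfies
\begin{equation}\label{1d}
\int_{-\delta}^\delta|y||\psi-\sign y|\,dy+\delta^3\int_{-\delta}^\delta|\psi'|^2\,dy\ge\frac{\delta^2}4 .
\end{equation}
By scaling it suffices to check this for $\delta=1$, and we may suppose that $\int|\psi'|^2\le1/2$. Then the oscillation of $\psi$ is at most $1$. So $|\psi-\sign y|\ge1/2$ on the whole of $(-1,0)$ or of $(0,1)$, and the first integral is at least $1/4$.

We apply \eqref{1d} to $\chi$ along rays, with $\delta<1/2$, and integrate over directions and time. Since $|\nabla\chi|\le|\nabla u_\eps|$, we obtain from \eqref{23}, for some $c>0$,
\[
\Err\ge c\delta^2-\delta^3\|\nabla u_\eps\|_Q^2\ge c\delta^2-C\delta^3\eps^{-1/3}.
\]
It remains to choose $\delta=c\eps^{1/3}/(2C)$.

\smallskip
(iv) Take $\phi\in C^1(\overline\Omega)$ with $\int_\Gamma b(t)\phi=1$, and put $z_\delta:=\phi\,(1-\mathop{\rm dist}(\cdot,\Gamma)/\delta)_+$. Then $\|z_\delta\|\le C\delta^{1/2}$ and $\|z_\delta\|_V\le C\delta^{-1/2}$. By \eqref{rep}, $\langle U(t),z_\delta\rangle\to1$ as $\delta\searrow0$. For small $\delta$, \eqref{bad} thus gives
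\[
C\delta^{-1/2}\|U(t)-u_\eps(t)\|_*\ge\langle U(t)-u_\eps(t),z_\delta\rangle\ge\frac12-C\eps^{-1/8}\delta^{1/2}.
\]
The claim follows by taking for $\delta$ a small multiple of $\eps^{1/4}$.\fine

\paragraph{Remark 6.3.} The lower bound in (iii) concerns the sum $\Err$, not its first term alone. We do not claim that the exponents in Theorem~6.1\,(i) are optimal. We also leave open the exact rate for a given noncoercive graph when $h\ne0$ but $b=0$.

\section{Appendix}

We prove the $BV$ bound used in Theorem~6.1. A weight compensates for the curvature of $\Gamma$, so that $\Omega$ need not be convex.

\paragraph{Lemma A.}{\it Under {\rm(A6)} and \eqref{BV}, the weak solution $u(t)$ is bounded in $BV(\Omega)\cap L^\infty(\Omega)$, uniformly for $t\in[0,T]$.}

\paragraph{Proof.} By \eqref{vl} and lower semicontinuity, it suffices to bound $v_\lambda(t)$ independently of $\lambda$.

Suppose first that $u_0\in C_c^\infty(\Omega)$, and that $g\in C^\infty(\overline Q)$ has zero spatial mean and vanishes near $t=0$. Then \eqref{Pl} is a uniformly parabolic Neumann problem with smooth coefficients and smooth compatible data. Its solution $v$ is smooth in $\overline Q$ (see \cite[Chapters~IV and~V]{LSU68}). The maximum principle gives $|v|\le\sup|u_0|+T\sup|g|$.

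Put $p:=\nabla v$, $q:=\nabla a_\lambda(v)=a_\lambda'(v)p$ and $N_\delta:=(|q|^2+\delta^2)^{1/2}$. Since $\partial_tp=\Delta q+\nabla g$ and $N_\delta$ is a convex function of $q$,
\begin{equation}\label{kato}
\frac q{N_\delta}\cdot\partial_tp\le\Delta N_\delta+|\nabla g| .
\end{equation}
On $\Gamma$ we differentiate $q\cdot\nu=0$ in the tangential direction $q$. As $q$ is a gradient, this yields $\frac12\partial_\nu|q|^2\le K|q|^2$, where $K$ bounds the principal curvatures in absolute value. Hence $\partial_\nu N_\delta\le KN_\delta$. Let $\phi:=e^{K\ell}$, with $\ell\in C^\infty(\overline\Omega)$ and $\partial_\nu\ell=1$. Then $\partial_\nu\phi=K\phi$, and Green's formula gives $\int_\Omega\phi\Delta N_\delta\le\int_\Omega N_\delta\Delta\phi$.

We multiply \eqref{kato} by $\phi$, integrate, and let $\delta\searrow0$. Because $a_\lambda'>0$, the left-hand side of \eqref{kato} converges boundedly a.e.\ to $\partial_t|p|$. We obtain
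\begin{equation}\label{bvb}
\int_\Omega\phi|\nabla v(t)|\le\int_\Omega\phi|\nabla u_0|+\int_Q\bigl(|\Delta\phi||\nabla a_\lambda(v)|+\phi|\nabla g|\bigr).
\end{equation}

For data as in \eqref{BV}, we cut off near $\Gamma$ with functions whose gradients are bounded in $L^1(\Omega)$, cut off $g$ near $t=0$, mollify, and subtract the spatial mean of the source. This produces $u_{0,n}$ and $g_n$ of the type just treated, which converge to $u_0$ and $g$ in $L^2$. They are uniformly bounded, and their spatial gradients are bounded in $L^1(\Omega)$ and $L^1(Q)$, respectively.

Fix $\lambda$. By \eqref{L1}, the corresponding solutions $v^n$ converge to $v_\lambda$ in $C([0,T];L^1(\Omega))$. Since $\widehat a_\lambda$ has quadratic growth, $\int_\Omega\widehat a_\lambda(u_{0,n})\to\int_\Omega\widehat a_\lambda(u_0)$. So \eqref{en2} and \eqref{prim} bound $\limsup_n\|\nabla a_\lambda(v^n)\|_Q$ independently of $\lambda$. Letting $n\to\infty$ in \eqref{bvb} and in the $L^\infty$ bound completes the proof.\fine

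\end{document}
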